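# Spin Drag of a Trapped Fermi Gas and the Edge of the Hydrodynamic Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the linearized Boltzmann equation, we show that a dense Fermi gas in a harmonic trap conducts spin like a diffusive medium enclosed by a reflecting wall. The position of the wall is set by one constant that depends only on the cross-section. We obtain the hydrodynamic spin conductance of a cylindrical cloud, including its double-logarithmic and constant terms, for any scattering length and with Pauli blocking. We then derive the spin drag from the three-dimensional kinetic equation, for very elongated traps and, in the classical regime, for any fixed aspect ratio. The constant is an explicit integral for a Maxwellian gas, and we bound it in closed form for other cross-sections.

---

Ultracold Fermi gases allow transport to be studied in a system whose interactions are known. In a harmonic trap, however, a measurement also probes the dilute edge of the cloud. Near unitarity, the spin diffusivity deduced from trapped clouds [1] is almost three times the value recently measured in a box, and the excess is attributed to this edge [2].

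The spin conductivity of a classical gas is independent of density, so its integral over the cloud diverges. Kavoulakis, Pethick and Smith [3] met the same problem for the viscosity. They cut the integral at unit optical depth, the criterion that defines the exobase of a planetary atmosphere [4]. Bruun and Pethick [5] proposed a reflecting wall for spin diffusion at a similar depth. Both papers left the precise cutoff to a kinetic treatment of the boundary. Goulko, Chevy and Lobo [6] reduced the dynamics of an elongated cloud, by a formal expansion, to one-dimensional diffusion governed by a spin conductance $G$. They solved the Maxwellian gas, found the leading hydrodynamic logarithm of $G$ by a cutoff argument, and used simulations for physical cross-sections. Schäfer [7] replaced the cutoff by a two-fluid closure. To our knowledge, the wall has not been derived from the Boltzmann equation.

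In this Letter we derive it, using upper and lower variational bounds that meet in the hydrodynamic limit. The bounds are of the even-parity type known from neutron transport [8], and have counterparts for Markov processes [9] and electron fluids [10]. The new step is to apply them to the kinetic layer at the edge of the cloud. All proofs are in the Supplemental Material.

Consider a balanced gas of spin-1/2 fermions in the potential $V=(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$, in units $m=k_BT=1$. The equilibrium occupation is $f_0=(1+e^{p^2/2}/\zeta)^{-1}$, with local fugacity $\zeta=\zeta_0e^{-V}$. A spin perturbation $f_\pm=f_0\pm f_0(1-f_0)\alpha$ obeys

$$B(\partial_t+T)\alpha+\Gamma(\mathbf r)\,C_\zeta\alpha=0,\qquad T=\mathbf p\cdot\nabla-\nabla V\cdot\partial_{\mathbf p},\tag{1}$$

where $B=(1-f_0)^2$. Let $M$ be the normalized Maxwell distribution and $(\alpha,\beta)=\int M\alpha\beta\,d^3p$. The collision operator is symmetric, with

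$$(\alpha,C_\zeta\alpha)=\frac14\int d^3p_1d^3p_2\,M_1M_2\,k(v)\Big\langle\prod_{i=1}^4(1-f_{0,i})\,(\alpha_1-\alpha_2-\alpha_3+\alpha_4)^2\Big\rangle .\tag{2}$$

The bracket averages over the outgoing direction of the collision $12\to34$, $v=|\mathbf p_1-\mathbf p_2|$, and $k=v\sigma(v)/\Lambda$. We allow $\sigma=4\pi a^2/(1+a^2v^2/4\hbar^2)$ with $0<|a|\le\infty$, a constant cross-section, or the Maxwellian one, $\sigma\propto1/v$.

A classical gas corresponds to $\zeta\to0$, where $B=1$ and we write $C$ for $C_\zeta$. We fix $\Lambda$ by $(p_z,Cp_z)=1$. Then $\Gamma=\Lambda n_c=\Gamma_0e^{-V}$ is the damping rate used in Ref. [6], with $n_c=\zeta/(2\pi\hbar^2)^{3/2}$ the classical density of one spin state. The homogeneous spin conductivity is $K_\zeta/\Lambda$, where $K_\zeta=(Bp_z,C_\zeta^{-1}Bp_z)$. In the classical limit we write $K=(p_z,\chi)$, with $\chi=C^{-1}p_z$.

By the hydrodynamic limit we mean $\Gamma_0\to\infty$ at fixed frequencies, $\zeta_0$ and $k$. After rescaling, this is the same as weakening the trap at fixed central density and temperature. The edge then becomes a thin, classical, nearly flat layer. With $g=|\nabla V|$ and $\xi=\ln(g/\Gamma)$, a tangential force produces a response $A/g$ that formally obeys

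$$T_0A+e^{-\xi}CA=p_z,\qquad T_0=p_n\partial_\xi-\partial_{p_n},\tag{3}$$

where $p_n$ is the outward momentum. This equation describes an exponential atmosphere and contains no trap parameter. Its current density $e^{-\xi}(p_z,A)$ falls from $K$ to zero as $\xi$ increases. Let $\xi_*$ be the position of the sharp step that carries the same total current; Eq. (S6) is the precise definition. The wall is the boundary of the region

$$\Omega=\{\mathbf r:\ \Gamma(\mathbf r)>e^{-\xi_*}|\nabla V(\mathbf r)|\}.\tag{4}$$

Take first a cylinder, $\omega_z=0$, with transverse coordinates $\boldsymbol\rho$. The conductance $G$ is the flux of one spin state per unit spin-dependent force. We prove that in the hydrodynamic limit

$$\Lambda G=\int_\Omega K_\zeta\,d^2\rho+o(1)=\frac{2\pi K}{\omega_x\omega_y}\big[\ell+\Delta(\zeta_0)+o(1)\big],\tag{5}$$

where

$$\ell=L-\tfrac12\ln(2L)+\xi_*,\qquad L=\ln\frac{2\Gamma_0}{\omega_x+\omega_y},\qquad \Delta(\zeta_0)=\int_0^{\zeta_0}\Big(\frac{K_\zeta}{K}-1\Big)\frac{d\zeta}{\zeta}.\tag{6}$$

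The hydrodynamic law of Ref. [6] is the term $L$ alone, with $K=1$ and $\omega_x=\omega_y$. The exact prefactor is larger for a constant or unitary cross-section (Table I). The double logarithm, absent from the interpolation formula of Ref. [6], arises because the layer gets thinner as it moves outward; it is implicit in the heuristic criterion of Ref. [3]. Degeneracy of the core enters only through $\Delta$, which is a property of the homogeneous gas.

For the Maxwellian gas,

$$\xi_*=\gamma_E+\int_0^\infty\frac{dt}{t}\big[q(t)-\theta(1-t)\big],\qquad q(t)=\frac{t}{\sqrt{2\pi}}\int_{-\infty}^\infty\frac{dv}{\int_v^{v+t}e^{y^2/2}dy},\tag{7}$$

where $\gamma_E$ is Euler's constant and $\theta$ the step function. Replacing $q$ by $e^{-t^2/12}$, which matches it through order $t^2$, gives the estimate $\xi_*\approx1.53$. For every cross-section we prove

$$-\frac12\ln\frac{4Q_1}{K}-\psi\Big(\frac{1+\kappa_-}{2}\Big)\le\xi_*\le\frac{(\chi,p_n^2p_z)}{K}+\frac1{\kappa_+}-\frac12\ln(4Q_3)-\psi\Big(1+\frac{\kappa_+}2\Big).\tag{8}$$

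Here $\psi$ is the digamma function, $\kappa_-^2=Q_2/Q_1$ and $\kappa_+^2=K/Q_3$. The numbers $Q_1,Q_2,Q_3$ are the values of $(h,C^{-1}h)$ for $h=p_n\chi$, $\partial_{p_n}\chi$ and $p_n^2p_z$. For a constant cross-section, the optical depth $n_c\sigma/g$ at the wall is $(3\sqrt\pi/16)e^{-\xi_*}$. The estimates of Table I put it near $0.1$, well below the customary value of one.

| Cross-section | constant | Maxwellian | unitary |
|---|---|---|---|
| $K$ | $\ge43/42$ | $1$ | $\ge39/38$ |
| Left side of Eq. (8) | $\approx1.1$ | $1.270$ | $\approx0.9$ |
| Right side of Eq. (8) | $\approx1.5$ | $1.672$ | $\approx1.8$ |

*Table I. The first row and the Maxwellian column are rigorous. Entries marked $\approx$ use a polynomial truncation of $C$ and are estimates.*

We now turn to the three-dimensional trap. Displace the two spin states slightly, so that initially $\alpha\propto z$. Let $\tau$ be the time integral of the spin dipole divided by its initial value, and set $\Gamma_{\rm SD}=\omega_z^2\tau$. This definition does not assume exponential decay. With $Z=\omega_zz$ and $\bar n(Z)$ the line density of one spin state, we prove that at every collision rate and fugacity

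$$\lim_{\omega_z\to0}\Gamma_{\rm SD}=\frac{\int dZ\,\bar n(Z)^2/G(Z)}{\int dZ\,\bar n(Z)}.\tag{9}$$

This is the value given by the one-dimensional equation of Ref. [6], now obtained without a formal expansion. For a classical gas in the hydrodynamic limit, Eqs. (5) and (9) give

$$\lim_{\omega_z\to0}\Gamma_{\rm SD}=\frac{\Gamma_0}{\sqrt2\,K\,[\ell-\frac14+o(1)]}.\tag{10}$$

The slowest rate of the one-dimensional equation has a similar expansion, Eq. (S11).

The wall does not require an elongated trap. Take a classical gas with any three fixed positive frequencies. Let $\tau_\Omega$ be the relaxation time computed from $\Gamma\partial_t\alpha=K\nabla^2\alpha$ in $\Omega$, with no flux through the boundary. We prove that in the hydrodynamic limit

$$\tau=\tau_\Omega\big[1+o(L^{-5/2})\big].\tag{11}$$

For a spherical trap of frequency $\omega$, whose wall has radius $r_*$, this becomes

$$\Gamma_{\rm SD}=\frac{\Gamma_0}{K}\Big[\frac1{6\sqrt2}+\frac{\sqrt{2\pi}}{(\omega r_*)^3}+o(L^{-5/2})\Big],\qquad \frac{\omega^2r_*^2}2+\ln(\omega r_*)=L+\xi_*.\tag{12}$$

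Any other value of $\xi_*$ would change the bracket at order $L^{-5/2}$. The prescription of Ref. [5] is therefore asymptotically exact to this order, with a unique cutoff.

In summary, the Boltzmann equation fixes the edge of the hydrodynamic region to a vanishing fraction of the density scale height. Three limitations remain. We have no rate for the remainders, so their size at experimental collision rates is not guaranteed. For the unitary gas, $\xi_*$ is characterized and bounded but not evaluated; larger trial spaces in Eq. (S6) converge to it from both sides. Finally, Eq. (1) omits the many-body corrections needed for a gas that is both degenerate and strongly interacting.

## References

1. A. Sommer, M. Ku, G. Roati, and M. W. Zwierlein, Nature **472**, 201 (2011).
2. D. Zhang, J. Lang, and J. E. Thomas, arXiv:2607.29647.
3. G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A **57**, 2938 (1998).
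4. J. W. Chamberlain, Planet. Space Sci. **11**, 901 (1963).
5. G. M. Bruun and C. J. Pethick, Phys. Rev. Lett. **107**, 255302 (2011).
6. O. Goulko, F. Chevy, and C. Lobo, Phys. Rev. Lett. **111**, 190402 (2013).
7. T. Schäfer, Phys. Rev. A **94**, 043644 (2016).
8. V. S. Vladimirov, Trudy Mat. Inst. Steklov **61**, 3 (1961).
9. T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).
10. A. Lucas and S. A. Hartnoll, Phys. Rev. B **97**, 045105 (2018).
11. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases* (Cambridge, 1970).
12. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Ch. 6.

---

# Supplemental Material

## Variational bounds from Boltzmann's equation

We write $\|\alpha\|_\zeta^2=(\alpha,C_\zeta\alpha)$ and $\|h\|_{\zeta*}^2=\sup_\alpha[2(h,\alpha)-\|\alpha\|_\zeta^2]$, and drop $\zeta$ in the classical case. The letter $c$ denotes constants. An $O(\cdot)$ estimate of a function of momentum is meant up to a polynomial factor in $p$.

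Our cross-sections satisfy $k>0$, $k+v|k'|\le c(v+1/v)$, and $k\ge1/(cv)$ for $v\ge1$. In the classical case $C\alpha=\nu\alpha-k*(M\alpha)$. The collision frequency $\nu=k*M$ is smooth and lies between $1/[c(1+p)]$ and $c(1+p)$.

Since $\iint M_1M_2k^2/(\nu_1\nu_2)<\infty$, the operator $\nu^{-1}C$ is the identity minus a Hilbert–Schmidt operator on $L^2(M\nu)$. It is nonnegative and annihilates only constants. Hence, up to constant factors,

$$\|\alpha\|^2\asymp\min_{b\in\mathbb R}\big(\alpha-b,\nu(\alpha-b)\big).\tag{S1}$$

It follows that $\|h\|_*^2\le c\,(h,h/\nu)$ when $(h,1)=0$. Otherwise $\|h\|_*$ is infinite.

The Cauchy–Schwarz inequality applied to $\nu\chi=p_z+k*(M\chi)$ shows that $\chi$ grows at most polynomially. Since $\nabla k$ is locally integrable, repeated differentiation gives the same for all its derivatives.

Equation (2) implies $(1+\zeta)^{-4}\|\alpha\|^2\le\|\alpha\|_\zeta^2\le\|\alpha\|^2$, and $B-1$ is uniformly $O(\zeta)$. On functions odd in $p_z$, the norms $\|\alpha\|_\zeta$ and $\|Bh\|_{\zeta*}$ therefore equal their classical values up to factors $1+O(\zeta)$. In particular, $K_\zeta-K$ and $\|\chi_\zeta-\chi\|$ are $O(\zeta)$, where $\chi_\zeta=C_\zeta^{-1}Bp_z$.

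Let $\langle\alpha,\beta\rangle=\int d\mathbf r\,\Gamma\,(B\alpha,\beta)$. The weight $\Gamma BM$ depends only on the energy $E=V+p^2/2$, so $T$ is antisymmetric. For a source $s$ and $\epsilon>0$, let $\alpha$ solve

$$B(\epsilon+T)\alpha+\Gamma C_\zeta\alpha=Bs,$$

and put $R_\epsilon=\langle s,\alpha\rangle$. Lions' form of the Lax–Milgram lemma gives a solution for which the form

$$D(\alpha)=\epsilon\langle\alpha,\alpha\rangle+\int\Gamma^2\|\alpha\|_\zeta^2$$

is finite. We may test the equation against $\alpha$ itself, or against smooth functions of polynomial growth. To do so, insert a cutoff $\eta(E)$, which has compact support and commutes with $T$. Then use $T\alpha^2=2\alpha T\alpha$ (Friedrichs' lemma), and remove the cutoff by (S1). This gives $R_\epsilon=D(\alpha)$, and also uniqueness.

Let $R[s]$ be any limit point of $R_\epsilon$ as $\epsilon\to0$. Then $\Lambda G=R[p_z]$ in the cylinder, and $\tau=R[z]/\langle z,z\rangle$ in the trap. Our statements hold for every limit point.

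Suppose $s$ has a definite parity under $\mathbf p\to-\mathbf p$. For any $u$ of the same parity and $w$ of the opposite parity,

$$J_-(u)\le R[s]\le J_+(w),\tag{S2}$$

where

$$\begin{aligned}J_-(u)&=\int d\mathbf r\,\big[2\Gamma(Bs,u)-\Gamma^2\|u\|_\zeta^2-\|BTu\|_{\zeta*}^2\big],\\ J_+(w)&=\int d\mathbf r\,\big[\Gamma^2\|w\|_\zeta^2+\|B(s-Tw)\|_{\zeta*}^2\big].\end{aligned}\tag{S3}$$

To see this, write $\alpha=\alpha_++\alpha_-$, where $\alpha_+$ has the parity of $s$. Then $R_\epsilon=D(\alpha_+)+D(\alpha_-)$. Testing against $u$ and $w$ gives

$$\langle s,u\rangle=D(\alpha_+,u)-\langle\alpha_-,Tu\rangle,\qquad R_\epsilon=\langle s-Tw,\alpha_+\rangle+D(\alpha_-,w).$$

Apply the Cauchy–Schwarz inequality and $2ab\le a^2+b^2$ to each term. We obtain $J_-(u)-\epsilon\langle u,u\rangle\le R_\epsilon\le J_+(w)+\epsilon\langle w,w\rangle$, which proves (S2).

## Equality of the upper and lower bounds

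In this section $s=p_z$, and all functions are odd in $p_z$.

### The cylinder

Take $u+w=-p_z\,\mathbf p\cdot\nabla V/(1+g^2)+\phi$, with $\phi$ smooth and compactly supported in phase space. Then $p_z-Tw=O((1+g^2)^{-1})$, so $J_+$ is finite. Expanding the square and using the antisymmetry of $T$ gives

$$J_+(w)-J_-(u)=\int\big\|Bp_z-(BT+\Gamma C_\zeta)(u+w)\big\|_{\zeta*}^2 .\tag{S4}$$

The right side can be made arbitrarily small if the functions $(BT+\Gamma C_\zeta)\phi$ are dense for this norm.

Suppose that $b$, with $\int\|b\|_\zeta^2<\infty$, annihilates all of them. Then $h=b/\Gamma$ solves $BTh=\Gamma C_\zeta h$ weakly. For any compactly supported cutoff $\eta$,

$$\int(\eta b,C_\zeta b)=-\frac12\int\Gamma\,(Bh^2,T\eta).\tag{S5}$$

If $\eta=\eta(E)$, the right side vanishes. Letting $\eta\uparrow1$ and using (S1) gives $b=0$. Hence $\Lambda G=\sup J_-=\inf J_+$ over this class of trial functions.

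### The exponential atmosphere

Equation (3) corresponds to $V=\xi$, $\Gamma=e^{-\xi}$ and $B=1$. Fix a smooth function, of polynomial growth in $p$ with all its derivatives, equal to $e^\xi\chi$ for $\xi\le-1$ and to $-p_np_z$ for $\xi\ge1$. Let $u+w$ be this function plus a smooth, compactly supported $\phi$. For some $X$ we then have

$$(u,w)=(e^\xi\chi,\,0)\ \ \text{for }\xi\le-X,\qquad (u,w)=(0,\,-p_np_z)\ \ \text{for }\xi\ge X.$$

Define

$$\begin{aligned}i_-(\xi)&=2e^{-\xi}(p_z,u)-e^{-2\xi}\|u\|^2-\|T_0u\|_*^2-K\theta(-\xi),\\ i_+(\xi)&=e^{-2\xi}\|w\|^2+\|p_z-T_0w\|_*^2-K\theta(-\xi).\end{aligned}$$

Because $T_0(-p_np_z)=p_z$, both are $O(e^{-2|\xi|})$. The integrals $I_\pm=\int i_\pm\,d\xi$ therefore converge, and $I_+-I_-$ obeys (S4).

The density argument needs one change, since the set $E\le E_0$ is no longer compact. Multiply $\eta(E)$ by a function rising from 0 to 1 on $-Y-1<\xi<-Y$. On that interval $\Gamma h^2=e^\xi b^2$ and $p/\nu\le c(1+E_0+Y)$. The right side of (S5) is then at most $ce^{-Y}(1+E_0+Y)\int\|b\|^2$ in modulus.

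Letting first $Y$ and then $E_0$ tend to infinity gives $b=0$ again. We may thus define the finite constant $\xi_*$ by

$$K\xi_*=\sup_uI_-(u)=\inf_wI_+(w).\tag{S6}$$

## Spin conductance in the hydrodynamic limit

### Classical gas

Fix $\delta>0$ and a pair $u,w$ for which $I_\pm$ are within $\delta$ of $K\xi_*$. Let $A$ be either function. We use the trial function $g^{-1}A(\xi(\boldsymbol\rho),\mathbf p)$, with $p_n$ measured along $\mathbf n=\nabla V/g$. For $\xi\le-X$ it equals $\chi/\Gamma$ or zero, so it is smooth on the axis.

We have $\Gamma=ge^{-\xi}$ and $\nabla\xi=g\mathbf n+\nabla\ln g$. Both $\nabla\ln g$ and $\nabla\mathbf n$ are $O(1/g)$. Therefore

$$\Gamma A/g=e^{-\xi}A,\qquad T(A/g)=T_0A+O(g^{-2}),\tag{S7}$$

and the error vanishes for $\xi\le-X$.

The integrands of $J_\pm$ are thus $K\theta(-\xi)+i_\pm(\xi)$, up to two errors. In the layer $|\xi|\le X$, whose area is bounded, the error is $O(1/L)$. Outside it, $J_-$ has no error and $J_+$ has the error $\int O(g^{-4})\,d^2\rho=O(1/L)$.

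Put $(\omega_xx,\omega_yy)=\sqrt{2V}(\cos\varphi,\sin\varphi)$. Then $g=\sqrt{2V}\,\omega(\varphi)$, with $\omega(\varphi)^2=\omega_x^2\cos^2\varphi+\omega_y^2\sin^2\varphi$, and

$$d^2\rho=\frac{dV\,d\varphi}{\omega_x\omega_y}=\frac{2V}{2V+1}\,\frac{d\xi\,d\varphi}{\omega_x\omega_y}.$$

At fixed $\xi$, $V$ tends to infinity with $\Gamma_0$. Dominated convergence gives

$$J_\pm=K|\Omega|+\frac{2\pi}{\omega_x\omega_y}(I_\pm-K\xi_*)+o(1).\tag{S8}$$

Since $\delta$ is arbitrary, $\Lambda G=K|\Omega|+o(1)$.

On the wall, $V+\frac12\ln(2V)=\ln[\Gamma_0/\omega(\varphi)]+\xi_*$. The angular mean of $\ln\omega(\varphi)$ is $\ln[(\omega_x+\omega_y)/2]$. Hence $|\Omega|=2\pi[\ell+o(1)]/(\omega_x\omega_y)$.

### Pauli blocking

For $\xi\ge-X$ we have $\zeta=O(\sqrt L/\Gamma_0)$, so this region contributes as before, up to $o(1)$. For $\xi\le-X$, the integrand of $J_+$ is exactly $K_\zeta$.

For the lower bound, choose a smooth, compactly supported $\phi(\boldsymbol\rho,\mathbf p)$, odd in $\mathbf p$ and in $p_z$, such that $\int\|\chi+\phi-\chi_\zeta\|_\zeta^2\,d^2\rho\le\delta$. This is possible, with $\phi$ independent of $\Gamma_0$, because $\int\zeta^2d^2\rho<\infty$. Add $\phi/\Gamma$ to the trial function.

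For $\xi\le-X$, the first two terms of $J_-$ now equal $K_\zeta-\|\chi+\phi-\chi_\zeta\|_\zeta^2$. In the third term, $T(\phi/\Gamma)=O(1/\Gamma_0)$ on a fixed compact set. The remaining change is $O(\zeta e^{2\xi})=O(ge^\xi/\Gamma_0)$, whose integral tends to zero.

Thus (S8) holds with $K|\Omega|$ replaced by $\int_\Omega K_\zeta\,d^2\rho$, up to a loss of at most $\delta$ in $J_-$. Since $dV=-d\zeta/\zeta$, this proves Eq. (5).

## The position of the wall

### Maxwellian gas

Here $k=K=1$, and $C$ is the identity on functions odd in $p_z$. As for the cylinder in Ref. [6], we can integrate along trajectories. Equation (3) has the solution $A=p_zH$, with

$$H=\int_0^\infty dt\,\exp\big[-e^{-\xi}\lambda(t,p_n)\big],\qquad \lambda=\int_0^te^{p_nt'+t'^2/2}\,dt'.$$

The integrand of $\lambda$ always exceeds $e^{-|p_n|t'}$. It also exceeds $e^{\xi_+}$ once $t'\ge2|p_n|+\sqrt{2\xi_+}$, where $\xi_+=\max(\xi,0)$. Hence $H\le ce^\xi(1+p_n^2)$ for $\xi\le0$, and $H\le2|p_n|+\sqrt{2\xi}+1$ for $\xi\ge0$.

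Repeat the tests that led to (S2), now on the region $\xi>-Y$ and with $\alpha=A$. The boundary terms are $O(e^{-Y})$ at $\xi=-Y$ and vanish at infinity. So $\int_{-Y}^\infty e^{-\xi}(p_z,A)\,d\xi-Y$ lies between $I_-$ and $I_+$, up to $o(1)$. Using (S6) and integrating over $\xi$ gives

$$\xi_*=\lim_{Y\to\infty}\Big[\int_0^\infty dt\,\Big(1,\frac{1-\exp(-e^Y\lambda)}{\lambda}\Big)-Y\Big].$$

Split the time integral at a small $t_0$. As $Y\to\infty$, the first part is $Y+\ln t_0+\gamma_E+O(t_0)$. The second tends to $\int_{t_0}^\infty(1,1/\lambda)\,dt$. Finally $(1,1/\lambda)=q(t)/t$, because $e^{p_n^2/2}\lambda=\int_{p_n}^{p_n+t}e^{y^2/2}dy$. Letting $t_0\to0$ proves Eq. (7).

### General cross-section

With $\mathbf p_{1,2}=(\mathbf P\pm\mathbf q)/\sqrt2$, the classical form $\|\alpha\|^2=\frac12\iint M_1M_2k(\alpha_1-\alpha_2)^2$ is a Gaussian average over $\mathbf P$ and $\mathbf q$. For both $\alpha=p_z$ and $\alpha=p_np_z$ it equals the mean of $kq_z^2$. Hence $\|p_np_z\|^2=1$.

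Take $u=\chi U(\xi)$ and $w=-p_np_zW(\xi)$. The cross terms in the dual norms are total derivatives, and we find

$$\begin{aligned}I_-&=\int d\xi\,\big[2Ke^{-\xi}U-Ke^{-2\xi}U^2-Q_1U'^2-Q_2U^2-K\theta(-\xi)\big],\\ I_+&=(\chi,p_n^2p_z)+\int d\xi\,\big[e^{-2\xi}W^2+K(1-W)^2+Q_3W'^2-K\theta(-\xi)\big].\end{aligned}$$

The Euler–Lagrange equations are

$$-Q_1U''+(Q_2+Ke^{-2\xi})U=Ke^{-\xi},\qquad -Q_3W''+(K+e^{-2\xi})W=K.$$

They are solved by the functions whose transforms $\hat U(y)=\int e^{-y\xi}U\,d\xi$ and $\hat W(y)$ are, for $0<\mathrm{Re}\,y<1$,

$$\hat U\propto\frac{(4Q_1/K)^{y/2}\,\Gamma_E\big(\frac{y+\kappa_-}2\big)}{\Gamma_E\big(1-\frac{y-\kappa_-}2\big)\cos\frac{\pi y}2},\qquad \hat W\propto\frac{(4Q_3)^{y/2}\,\Gamma_E\big(\frac{y+\kappa_+}2\big)}{\Gamma_E\big(1-\frac{y-\kappa_+}2\big)\sin\frac{\pi y}2}.$$

Here $\Gamma_E$ is Euler's function. We normalize by $\hat U\sim1/(1-y)$ near $y=1$ and $\hat W\sim1/y$ near $y=0$.

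Indeed, these transforms obey $K\hat U(y+2)=(Q_1y^2-Q_2)\hat U(y)$ and $\hat W(y+2)=(Q_3y^2-K)\hat W(y)$. Shifting the inversion contour by two crosses a single pole, which produces the source term.

The poles also show that $U\simeq e^\xi$ and $W\to0$ as $\xi\to-\infty$, and that $U\to0$ and $W\to1$ as $\xi\to+\infty$. The approach is exponential, so truncation gives admissible functions at arbitrarily small cost. If $Q_2=0$, the cross term in $I_-$ is absent, $U$ tends to a constant, and a slowly varying cutoff suffices.

Multiplying each equation by its solution and integrating gives

$$\frac{I_-}K=\lim_{y\uparrow1}\Big[\hat U-\frac1{1-y}\Big],\qquad \frac{I_+}K=\frac{(\chi,p_n^2p_z)}K-\lim_{y\downarrow0}\Big[\hat W-\frac1y\Big].$$

These limits are logarithmic derivatives of the expressions above, and they yield Eq. (8). For the Maxwellian gas, $Q_1=1$, $Q_2=0$ and $Q_3=3$.

For Table I we use Sonine polynomials [11]. If $k\propto v^j$ and $\phi_1=p_z(p^2-5)$, the same Gaussian average gives

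$$(p_z,C\phi_1)=\frac j2,\qquad\|\phi_1\|^2=\frac{j^2+2j+40}4,\qquad\|p_xp_yp_z\|^2=\frac34+\frac{(j+5)(j+7)}{140}.$$

Restricting the supremum in $K=\|p_z\|_*^2$ to the span of $p_z$ and $\phi_1$ proves $K\ge1+j^2/(2j+40)$. The approximate entries restrict $C$ to polynomials of degree at most three.

## Spin drag in a very elongated trap

Use the measure $dZ\,d^2\rho$, and write $T=T_\perp+\omega_zT_\parallel$ with $T_\parallel=p_z\partial_Z-Z\partial_{p_z}$. Take the source $s=\omega_zZ=-Tp_z$. Put $\mathcal G=\Lambda G$ and $\mathcal N=\Lambda\bar n=\int d^2\rho\,\Gamma(Bp_z,p_z)$.

Since $\langle Z,Z\rangle=\int\mathcal N\,dZ$, Eq. (9) states that $R[s]\to\int\mathcal N^2/\mathcal G\,dZ$.

For a fixed trial function, the cylinder functionals depend continuously on $Z$. So $\mathcal G$, being both their supremum and their infimum, is continuous. By convexity, a partition of unity combines nearly optimal trial functions into a nearly optimal smooth family on any bounded interval of $Z$.

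### Lower bound

Let $P(Z)$ be smooth, with $P'$ compactly supported. Let $w_Z$ be a smooth family with $J_+(w_Z)\le\mathcal G(Z)+\delta$ on that support. Take

$$u=\eta(E)\,[P/\omega_z-P'w_Z],$$

where $\eta=1$ for $E\le1/\omega_z$ and $\eta=0$ for $E\ge2/\omega_z$. Then

$$Tu=\eta\,\big[P'(p_z-T_\perp w_Z)-\omega_zT_\parallel(P'w_Z)\big].$$

The last term is $O(\omega_z/(1+\rho))$ on a disk of radius $O(\omega_z^{-1/2})$, so its contribution tends to zero. The function $\eta P/\omega_z$ is independent of momentum except where $E\ge1/\omega_z$, so its collision term is exponentially small.

The source term tends to $2\int\mathcal NP'\,dZ$, because $\mathcal N'=-Z\int d^2\rho\,\Gamma(B,1)$. Hence

$$\liminf R[s]\ge\int dZ\,\big[2\mathcal NP'-(\mathcal G+\delta)P'^2\big].$$

Letting $\delta\to0$ and optimizing over $P'$ gives the lower bound.

### Upper bound

On a slice, define

$$\Phi(u)=\int d^2\rho\,\Gamma(Bp_z,u),\qquad \mathcal Q(u)=\int d^2\rho\,\big[\Gamma^2\|u\|_\zeta^2+\|BT_\perp u\|_{\zeta*}^2\big].$$

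Then $\mathcal G=\sup\Phi^2/\mathcal Q$ over compactly supported $u$. As in Ref. [6], the trial function $p_z$ gives

$$\mathcal G\ge\mathcal N^2/\mathcal Q(p_z),\tag{S9}$$

which equals $4\pi/(\omega_x\omega_y)$ for a classical gas.

Take a nearly optimal $u$ and set $w'_Z=\eta p_z-b(Z)u$. Here $\eta$ is a cutoff at a large value of $E-Z^2/2$, so that $T_\perp\eta=0$, and $b$ is fixed by $\Phi(w'_Z)=0$. As the cutoff recedes, $\mathcal Q(p_z-w'_Z)$ tends to $\mathcal N^2\mathcal Q(u)/\Phi(u)^2$.

At large $|Z|$ take $w'_Z=0$, which costs little because $\mathcal Q(p_z)$ is integrable in $Z$. A partition of unity preserves the linear constraint. We obtain a smooth, compactly supported family with

$$\Phi(w'_Z)=0,\qquad\int\mathcal Q(p_z-w'_Z)\,dZ\le\int\mathcal N^2/\mathcal G\,dZ+\delta.$$

The current of $w'_Z$ is purely axial, $j_z=\Gamma(Bp_z,w'_Z)$, and integrates to zero on each slice. There is therefore a smooth, compactly supported $\mathbf j_\perp$ with $\nabla_\perp\cdot\mathbf j_\perp=-\partial_Zj_z$. Take

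$$w=-p_z+w'_Z+\omega_z\frac{\mathbf p\cdot\mathbf j_\perp}{\Gamma(Bp_z,p_z)}.$$

The identity $\Gamma(BTw,1)=\nabla\cdot[\Gamma(B\mathbf p,w)]$ shows that $B(s-Tw)$ has zero momentum average, so its dual norm is finite. Moreover, $s-Tw=-T_\perp w'_Z+O(\omega_z)$, and it vanishes outside a bounded region. Thus $J_+\to\int\mathcal Q(p_z-w'_Z)\,dZ$, which completes the proof of Eq. (9).

### Hydrodynamic limit

For a classical gas, $\Gamma_0$ is replaced by $\Gamma_0e^{-Z^2/2}$ on the slice $Z$. Equation (5) gives, uniformly for $Z^2\le\sqrt L$,

$$\mathcal G(Z)=\frac{2\pi K}{\omega_x\omega_y}\big[\ell-Z^2/2+o(1)\big].\tag{S10}$$

By (S9), larger $|Z|$ contribute only a relative $O(Le^{-\sqrt L})$ to Eq. (9). The mean of $Z^2/2$ with weight $\bar n^2\propto e^{-Z^2}$ is $1/4$, which gives Eq. (10).

The slowest rate $\gamma$ of the one-dimensional equation of Ref. [6] satisfies

$$\frac{\omega_z^2}\gamma=\max_\Phi\frac{\int\Phi^2/G\,dZ}{\int\Phi'^2/\bar n\,dZ},$$

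where the flux $\Phi(Z)$ vanishes at infinity. We have $\Phi(Z)^2\le(\int_{|Z|}^\infty\bar n)\int\Phi'^2/\bar n$. Together with (S9) and (S10), this shows that the $Z$ dependence of $G$ is a perturbation of relative norm $O(1/L)$.

The top eigenvalue is simple, so first-order perturbation theory gives

$$\gamma=\gamma_1\frac{K\omega_z^2}{\Gamma_0}\Big[\ell-\frac{\int Z^2\Phi_1^2\,dZ}{2\int\Phi_1^2\,dZ}+o(1)\Big].\tag{S11}$$

Here $\Phi_1$ is the ground state of $-(e^{Z^2/2}\Phi')'=\gamma_1\Phi$, and $\gamma_1\simeq1.342$ [5, 6].

## Spin drag at fixed aspect ratio

The gas is now classical. Take $s=z/\Gamma_0$ and $S=\Gamma s=ze^{-V}$, so that $\tau=\Gamma_0R[s]/\int zS$. In the diffusion model, $R[s]$ is replaced by $R_\Omega=\int_\Omega SP$, where $-K\nabla^2P=S$ with Neumann conditions. Since $R_\Omega$ has a positive limit, it suffices to show that $R[s]=R_\Omega+o(L^{-5/2})$.

Write $S=\nabla\cdot\mathbf j_0$, with $\mathbf j_0=-e^{-V}\hat{\mathbf z}/\omega_z^2$. In the diffusion problem we replace $S$ by $\nabla\cdot(\eta\mathbf j_0)$, where $\eta(V/L)$ falls smoothly from 1 at $V=L/3$ to 0 at $V=L/2$. This changes $R_\Omega$ by a power of $1/\Gamma_0$. Such terms are negligible throughout.

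Choose $P$ odd in $z$. It is the sum of a Newtonian potential of dipole type and a harmonic correction. The domain $\Omega/\sqrt L$ converges smoothly to an ellipsoid. Schauder estimates for the Neumann problem [12], applied on that domain, give

$$|\nabla^jP|\le c_j(1+r)^{-2-j}.$$

Extend $P$ to all space with the same bounds and with support in $r\le c\sqrt L$.

Let $\mathbf e=-\nabla P=\mathbf e_t+e_n\mathbf n$. Near the wall, $\mathbf e=O(L^{-3/2})$. A unit interval of $\xi$ has thickness $O(L^{-1/2})$, and the wall normal differs from $\mathbf n$ by $O(1/L)$. The Neumann condition therefore gives $e_n=O((1+|\xi|)L^{-5/2})$ for $V\ge L/2$.

Define $\mathcal W=\oint_{\partial\Omega}|\mathbf e|^2dS/|\nabla\xi|=O(L^{-5/2})$. The same estimates give, for any exponentially decaying $i(\xi)$,

$$\begin{aligned}\int i(\xi)|\mathbf e_t|^2\,d^3r&=\mathcal W\int i\,d\xi+O(L^{-7/2}),\\ K\int_{\xi<0}|\mathbf e|^2\,d^3r&=R_\Omega-K\xi_*\mathcal W+O(L^{-7/2}).\end{aligned}\tag{S12}$$

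Rotations about $\mathbf n$ commute with $T_0$ and $C$. Projecting the functions of (S6) on the azimuthal harmonic of $p_z$ therefore cannot increase the gap (S4). After this projection, rotation and scaling define functions $u[\mathbf e_t]$ and $w[\mathbf e_t]$ that are linear in the tangential field. Equation (S7) holds for them with the error $O(L^{-5/2})$ near the wall. We fix $X>|\xi_*|$ and a pair for which $I_\pm$ are within $\delta$ of $K\xi_*$.

### Lower bound

Let $\beta(\xi)$ rise smoothly from 0 to 1 across the layer $|\xi|\le X$. Take the even trial function

$$\tilde u=P+\frac{w[\mathbf e_t]}g-\frac{\beta e_np_n^2}{2g}.$$

There are three regions.

- For $\xi\le-X$, we have $\|T\tilde u\|_*^2=K|\mathbf e|^2$.
- In the layer, $T\tilde u=-(\mathbf p\cdot\mathbf e_t-T_0w[\mathbf e_t])+O(L^{-5/2})$.
- For $\xi\ge X$, the second and third terms of $\tilde u$ cancel the tangential and normal parts of $TP$. What remains is $O(L^{-5/2})$ on a volume $O(L^{3/2})$, and contributes $O(L^{-7/2})$.

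The collision term is $e^{-2\xi}\|w[\mathbf e_t]-\beta e_np_n^2/2\|^2$, and the source term is $2R_\Omega$. By (S12),

$$J_-=R_\Omega-(I_+-K\xi_*)\mathcal W+O(L^{-7/2}).\tag{S13}$$

### Upper bound

Here the trial current must have divergence exactly $S$. Let $F(\xi)=e^{-\xi}(p_z,u)/K$ be the current profile of $u$. We first arrange that

$$\int[F-\theta(\xi_*-\xi)]\,d\xi=0.\tag{S14}$$

To do so, add to $u$ the function $(c/Y)\,b(\xi/Y)\,e^\xi\chi$, where $b$ is a bump of unit integral in $(-2,-1)$ and $Y>X$. This shifts the integral in (S14) by $c$ and changes $I_-$ by only $O(1/Y)$. We take $Y$ large and enlarge $X$ accordingly.

In the layer, use coordinates $(\xi,\varphi^1,\varphi^2)$, where the $\varphi^a$ label rays from the origin. Let $(J^\xi,J^a)$ be the components of $K\mathbf e$ multiplied by the Jacobian. They satisfy $\partial_\xi J^\xi+\partial_aJ^a=0$ for $\xi\le\xi_*$, and $J^\xi=0$ on the wall. With $b_1$ a bump of unit integral inside the layer, define

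$$\tilde J^a=FJ^a+b_1(\xi)\int[\theta(\xi_*-\xi')-F(\xi')]\,J^a\,d\xi',\qquad \tilde J^\xi=J^\xi\big|_{-X}-\int_{-X}^\xi\partial_a\tilde J^a\,d\xi'.$$

The new field $\mathbf j$ is solenoidal in the layer and joins $K\mathbf e$ smoothly at $\xi=-X$. It vanishes for $\xi\ge X$, because $\int_{-X}^X\tilde J^a\,d\xi=\int_{-X}^{\xi_*}J^a\,d\xi$.

By (S14), the term containing $b_1$ is smaller than the first by a factor $1/L$. The normal component is of the order of the thickness times the tangential divergence. Thus $\mathbf j=KF\mathbf e_t+O(L^{-5/2})$ in the layer, and the same bound holds for $g^{-1}\nabla$ of the remainder.

With $\boldsymbol\chi=C^{-1}\mathbf p$, take the odd trial function

$$\tilde w=\frac{u[\mathbf e_t]}g+\frac{\boldsymbol\chi\cdot(\mathbf j-KF\mathbf e_t)}{K\Gamma}+(1-\eta)\frac{\mathbf p\cdot\mathbf j_0}\Gamma .$$

Its current is $\mathbf j+(1-\eta)\mathbf j_0$, whose divergence is $S$. So $s-T\tilde w$ has zero momentum average, and we may subtract the average of each error term before bounding its dual norm.

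For $V\ge L/2$, applying $T$ to the last term of $\tilde w$ gives exactly $s$. That term and $s$ therefore contribute only powers of $1/\Gamma_0$. For $\xi\le-X$, the first two terms add up to $\boldsymbol\chi\cdot\mathbf e/\Gamma$, whose collision term is $K|\mathbf e|^2$.

Up to errors whose integral is $O(L^{-7/2})$, the integrand of $J_+$ is then

$$K|\mathbf e|^2\theta(-\xi)+|\mathbf e_t|^2\big\{2K[F-\theta(-\xi)]-i_-(\xi)\big\}.$$

By (S12) and (S14),

$$J_+=R_\Omega+(K\xi_*-I_-)\mathcal W+O(L^{-7/2}).\tag{S15}$$

Since $\delta$ is arbitrary, Eqs. (S13) and (S15) prove Eq. (11).

### Spherical trap

Set $\omega=1$. The source has dipole moment $d=\int zS=(2\pi)^{3/2}$. In infinite space, $\int SP=(3K)^{-1}\int e^{-2V}=\pi^{3/2}/(3K)$, and $P\simeq dz/(4\pi Kr^3)$ at large distance.

The Neumann condition adds $dz/(2\pi Kr_*^3)$ to $P$. Up to powers of $1/\Gamma_0$,

$$R_\Omega=\frac{\pi^{3/2}}{3K}+\frac{d^2}{2\pi Kr_*^3}.$$

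Multiplying by $\Gamma_0/d$ gives Eq. (12).
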